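\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\proclaim#1{\par\medskip\noindent{\bf #1.}\ \begingroup\it}
\def\endproclaim{\endgroup\par\medskip}
\def\demo#1{\par\medskip\noindent{\bf #1.}\ }
\def\Par#1{\par\smallskip\noindent\P#1\ }
\def\T{\widehat T}\def\g{\gamma}\def\e{\epsilon}\def\d{\delta}
\def\s{\sigma}\def\Om{\Omega}\def\om{\omega}\def\vp{\varphi}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\w{\mathfrak w_\gamma}
\def\F{\mathcal F_+}\def\bn{\overline\nu}\def\bV{\overline V}

\begin{document}
\title{Tied-down functional limits without Gibbs-Markov structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Aaronson and Sera proved a tied-down functional limit theorem for weakly
mixing, pointwise dual ergodic transformations with a Gibbs-Markov set. We
prove it for all exact transformations whose dual ergodic averages converge
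in mean, on one set, at a logarithmic rate. We also replace the Gibbs-Markov
set by a weak Bernoulli set, with no rate. Exactness alone is not enough:
the theorem can fail in the presence of a slower logarithmic rate and a very
weak Bernoulli set.
\end{abstract}
\subjclass[2010]{37A40, 60F05}
\keywords{infinite ergodic theory, pointwise dual ergodic, exactness,
tied-down Mittag-Leffler process, rational weak mixing, weak Bernoulli}
\maketitle

\section*{\S0 Introduction}

\subsection*{Overview}
Consider the occupation time process of a pointwise dual ergodic
transformation with regularly varying return sequence, stopped at a time
when the orbit lies in a given set of finite measure. By
\cite[Theorem U]{AS2} its law, averaged over the final time, tends to that
of a tied-down Mittag-Leffler process. The same theorem gives convergence
along most individual final times, property (TD) below, if the
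transformation is weakly mixing and has a Gibbs-Markov set.

Property (TD) forces exactness, and one would like exactness to suffice. We
show that it does not (Theorem C), and that either of two mild extra
assumptions makes it suffice (Theorems A and B). Neither assumption involves
a Markov structure, a distortion bound or a spectral gap.

\subsection*{Transformations of index $\g$}
Let $(X,m,T)$ be a conservative, ergodic, measure preserving transformation
of a non-atomic, $\s$-finite Polish measure space with $m(X)=\infty$, and
let $\T$ be its transfer operator. Write $\F$ for the sets of positive finite
measure, $m(f):=\int f\,dm$, $L^1_+:=\{f\in L^1:f\ge0,\ m(f)>0\}$ and
$S_nf:=\sum_{k<n}f\circ T^k$.

We say that $T$ {\it has index} $\g\in(0,1]$ if it is pointwise dual ergodic,
\begin{equation}\tag{PDE}
\frac1{a(n)}\sum_{k<n}\T^kf\longrightarrow m(f)\quad\text{a.e. for all }f\in L^1,
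\end{equation}
with $a$ regularly varying of index $\g$. Facts about regular variation
\cite{BGT} are used freely. Put $u(n):=\g a(n)/n$, so that
$\sum_{k\le n}u(k)\sim a(n)$, and write
$$c_k\approx c_k'\quad\text{if}\quad\sum_{k=1}^n|c_k-c_k'|=o(a(n)).$$
The transformation is {\it totally ergodic} if all its powers are ergodic,
and {\it exact} if $\bigcap_nT^{-n}\mathcal B(X)$ is trivial. By Lin's
theorem \cite[Theorem 1.3.3]{A1}, $T$ is exact iff $\|\T^nh\|_1\to0$ whenever
$m(h)=0$. Exactness implies weak mixing, which implies total ergodicity.

\subsection*{The tied-down property}
Let $D_{\uparrow,1}$ be the space of non-negative, non-decreasing, right
continuous functions on $[0,1]$ with the $J_1$ topology. For $\g<1$ let
$\mathfrak m_\g$ be the inverse of the $\g$-stable subordinator $\eta_\g$,
normalized by $\E\mathfrak m_\g(1)=1$. The {\it tied-down Mittag-Leffler
process} is $\w(t):=G^{-\g}\mathfrak m_\g(Gt)$, $0\le t\le1$, where $G$ is the
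last point of increase of $\mathfrak m_\g$ before $1$. It is a.s. continuous.
For $\g=1$ put $\eta_1(t)=\mathfrak w_1(t):=t$.

With $\Psi_{k,f}(t):=S_{\lfloor kt\rfloor}f/a(k)$, the property in question is
\begin{equation}\tag{TD}
\begin{gathered}
\T^k\big(1_Ag(\Psi_{k,f})\big)\approx u(k)\,m(A)\,\E g(m(f)\w)\quad\text{a.e.}\\
\text{for all }A\in\F,\ f\in L^1_+,\ g\in C_B(D_{\uparrow,1}).
\end{gathered}
\end{equation}
It implies exactness. Indeed, if a tail set separates $A,A'\in\F$, then
$\T^k1_A\cdot\T^k1_{A'}=0$ for all $k$, contrary to (TD) with $g\equiv1$.

\subsection*{Conditions on a set}
For $\Om\in\F$, the {\it mean dual error} is
$$\operatorname{err}_\Om(n):=\frac1{a(n)}\inf_{c\in\mathbb R}
\int_\Om\Big|\sum_{k=0}^n\T^k1_\Om-c\Big|\,dm.$$
Let $\vp$ be the return time to $\Om$ and $\tau=T^\vp$ the induced map. The
{\it backward chain} $x_0,x_1,\dots$ is the Markov chain on $\Om$ with
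transition operator $\widehat\tau$; thus $\tau x_{j+1}=x_j$. Its law is
$\PP_x$ when $x_0=x$, and $\PP$ when $x_0$ has the stationary law
$m(\cdot\,|\,\Om)$. Put
$$\xi_j:=\vp(x_j),\qquad \s_j:=\xi_1+\dots+\xi_j,\qquad
\beta_i(x):=\sup_{E\in\s(\xi_j:\,j>i)}|\PP_x(E)-\PP(E)|.$$
We call $\Om$ {\it absolutely regular} if $\beta_i\downarrow0$ a.e.

Suppose that $\alpha$ is a countable one-sided generator for $\tau$ and that
$\vp$ is $\alpha$-measurable. We call $\Om$
\begin{itemize}
\item a {\it weak Bernoulli set} if the last condition holds with the names
$\alpha(x_j)$ in place of the $\xi_j$;
\item a {\it very weak Bernoulli set} if for each $\d>0$ there is $n$ such
that the laws of $(\alpha(x_j))_{j=1}^n$ under $\PP_x$ and $\PP$ are, on
average over $x$, within $\d$ in Ornstein's distance $\bar d$. This distance
is the least expected proportion of disagreements in a coupling.
\end{itemize}
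Weak Bernoulli sets are absolutely regular and very weak Bernoulli.
Gibbs-Markov sets are weak Bernoulli, since mixing Gibbs-Markov maps are
exponentially continued fraction mixing \cite{AD}.

\section*{\S1 Results}

\proclaim{Theorem A}
Let $T$ be exact, of index $\g\in(0,1]$. If
$$\operatorname{err}_\Om(n)=O((\log n)^{-\kappa})
\quad\text{for some }\Om\in\F\text{ and }\kappa>2+\tfrac2\g,$$
then {\rm(TD)} holds.
\endproclaim

\proclaim{Theorem B}
Let $T$ have index $\g\in(0,1]$.

{\rm(i)} If $T$ has an absolutely regular set, then {\rm(TD)} holds iff $T$ is
exact.

{\rm(ii)} If $T$ has a weak Bernoulli set, then {\rm(TD)} holds iff $T$ is
totally ergodic. In particular it holds if $T$ is weakly mixing.
\endproclaim

\proclaim{Theorem C}
Let $0<\g<1$ and $0<\kappa\le\frac12$. There are an exact $T$ of index $\g$,
a very weak Bernoulli set $\Om$ with $m(\Om)=1$, and
$g\in C_B(D_{\uparrow,1})$ such that
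\begin{equation}\label{rate}
\Big\|\frac1{a(n)}\sum_{k<n}\T^k1_\Om-1\Big\|_{L^\infty(\Om)}=O((\log n)^{-\kappa}),
\end{equation}
but, with $\Delta_k:=\T^k(1_\Om g(\Psi_{k,1_\Om}))-\E g(\w)\,\T^k1_\Om$,
\begin{equation}\label{fail}
\varlimsup_{n\to\infty}\frac1{a(n)}\sum_{k=1}^n|\Delta_k|>0\quad\text{a.e. on }\Om.
\end{equation}
If $\kappa\le\frac14$, then \eqref{fail} also holds with
$\int_\Om\Delta_k\,dm$ in place of $\Delta_k$.
\endproclaim

\subsection*{Remarks}
(i) Theorem B(ii) contains the second assertion of \cite[Theorem U]{AS2}.
Gibbs-Markov sets also satisfy the rate assumption of Theorem A; see the end
of \S3. The third assertion of Theorem U, on convergence along all final
times under an operator strong renewal theorem, is not considered here.

(ii) By \eqref{fail}, (TD) fails whatever weights are put in place of $u(k)$,
even weights depending on the point. For $\kappa\le\frac14$ the integrated
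form of (TD) fails in the same way.

(iii) Theorems A and C show that, for $\g<1$, the critical power of $\log n$
lies in $[\frac12,\,2+\frac2\g]$. We do not determine it.

\subsection*{Examples: skyscrapers}
The skyscraper over a continued fraction mixing, $\mathbb N$-valued process
with $(-\g)$-regularly varying tail, $0<\g<1$, has index $\g$
\cite[\S\S3.7, 3.8]{A1}. By Theorem B it satisfies (TD) as soon as it is
totally ergodic, however slow the mixing. The same goes for the pointwise
dual ergodic skyscrapers over $\vartheta_\mu$-mixing processes in
\cite[Theorem 3.1(b)]{AZ}.

\subsection*{Earlier work}
For renewal shifts, the case $g\equiv1$ of (TD) goes back to Garsia and
Lamperti \cite{GL}. That case is a form of conditional rational weak mixing
\cite{AT}. It was obtained from local limit theorems for the return times in
\cite[\S9]{A2} and \cite[Proposition 3.1]{AN}. Local limit theorems also
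underlie the one-dimensional version of (TD) in \cite{AS1} and the
functional version in \cite{AS2}. Weakly mixing, rationally ergodic
transformations which are not rationally weakly mixing are constructed in
\cite{A3,DGPS}. They are invertible, so neither exact nor pointwise dual
ergodic.

\subsection*{Outline of proofs}
In \S2 we reduce (TD) to a smoothness property (S) of return times with a
geometric index. The passage from $g\equiv1$ to general $g$ is an application
of the moment method of Darling and Kac \cite{DK}. The main work is to prove
(S). In \S3 this is done one frequency band at a time, using an approximate
renewal equation. In \S4 it is done by iterating a splitting into a small
part and a square summable part, an idea from Prokhorov's local theorem
\cite{P}. The surgery on weak Bernoulli increments there is in the spirit of
Berbee \cite{Be}. The example in \S5 thins a renewal process by a slightly
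biased version of Mandelbrot's dyadic percolation. The biases accumulate as
in Kakutani's theorem on product measures \cite{K}.

\section*{\S2 Reduction to a smoothness property}

\proclaim{Lemma 1}
If $T$ has index $\g$, then {\rm(TD)} follows from
\begin{equation}\tag{R}
\T^kh\approx m(h)u(k)\quad\text{a.e. for all }h\in L^1.
\end{equation}
\endproclaim

\demo{Proof}
By (PDE), it is enough to prove (TD) for subsets of $A$ of nearly full
measure. So we may assume that $\sum_{k\le n}\T^k1_A\le Ca(n)$ on $A$ for all
$n\ge1$. Put $\psi_k:=\Psi_{k,1_A}/m(A)$ and
\begin{align*}
K_r(k_1,\dots,k_r)&:=m(A)^{-r}\,\T^{k_r}(1_A\T^{k_{r-1}}(\cdots1_A\T^{k_1}1_A)),\\
D_{r,n}&:=a(n)^{-r}\sum_{1\le k_1,\dots,k_r\le n}|K_r(k_1,\dots,k_r)-u(k_1)\cdots u(k_r)|.
\end{align*}
For each $r$ the $D_{r,n}$ are uniformly bounded on $A$, and $D_{1,n}\to0$
a.e. by (R). For $n\ge n_0$,
$$D_{r+1,n}\le\frac1{m(A)a(n)}\sum_{k=1}^n\T^k\Big(1_A\sup_{l\ge n_0}D_{r,l}\Big)+C_rD_{1,n}.$$
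By (PDE), dominated convergence and induction, $D_{r,n}\to0$ a.e. on $X$ for
every $r$.

Expand $m(A)^{-1}\T^k(1_A\psi_k(t_1)\cdots\psi_k(t_r))$ as a sum over times
$n_i<\lfloor kt_i\rfloor$. If $0,n_1,\dots,n_r$ are distinct, the term is
$a(k)^{-r}K_{r+1}$ evaluated at the gaps between the ordered times
$0,n_1,\dots,n_r,k$, and each list of gaps occurs at most $r!$ times. The
other terms involve $K_{r'}$ with $r'\le r$, and their sum over $n/2<k\le n$
is $O(1)$. Replace $K_{r+1}$ by the product of the $u$'s, pass to the limit
in the Riemann sums using Potter's bounds, and add over dyadic ranges of $k$.
This gives, a.e.,
$$\T^k(1_A\psi_k(t_1)\cdots\psi_k(t_r))\approx m(A)u(k)M(t_1,\dots,t_r),$$
\begin{equation}\label{mom}
M(t_1,\dots,t_r):=\g^r\int_{\prod_i[0,t_i]}\prod_{i=0}^r(s_{(i+1)}-s_{(i)})^{\g-1}\,ds.
\end{equation}
Here the $s_{(i)}$ are the ordered coordinates, $s_{(0)}=0$ and $s_{(r+1)}=1$.

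These are the moments of $\w$. For $\g=1$ this is clear. For $\g<1$, make the
same computation for a renewal shift satisfying the strong renewal theorem,
whose tied-down occupation processes converge to $\w$ by
\cite[Proposition E]{AS2}. The moments determine the law, since
$M(1,\dots,1)=r!\,\g^r\Gamma(\g)^{r+1}/\Gamma((r+1)\g)$.

By the theorems of Hopf and Egorov there are $A_i\uparrow A$ such that
$\|\Psi_{k,f}-m(f)\psi_k\|_\infty=o(\psi_k(1))$ uniformly on each $A_i$.
Realize $\T$ by a kernel and define measures on $A$ by
$$\Lambda_{k,x}(F):=\frac{\T^k(1_AF)(x)}{m(A)u(k)}.$$
A relation $c_k\approx cu(k)$ gives $c_k/u(k)\to c$ off a set
$K\subset\mathbb N$ with $1_Ku\approx0$, and one $K$ serves for countably many
relations \cite[\S3]{A2}. So for a.e. $x$, as $k\to\infty$ off such a set,
\begin{itemize}
\item $\Lambda_{k,x}(A)\to1$ and $\Lambda_{k,x}(A_i)\to m(A_i)/m(A)$;
\item the $\Lambda_{k,x}$-moments of $\psi_k$ at rational times tend to those of $\w$.
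\end{itemize}
The paths are monotone and $\w$ is continuous, so $\psi_k\to\w$ in law in
$D_{\uparrow,1}$. Hence $\Lambda_{k,x}(g(\Psi_{k,f}))\to\E g(m(f)\w)$ off $K$.
The terms with $k\in K$ are negligible by (R). \qed

\subsection*{Return times with geometric index}
In the rest of \S2 and in \S\S3--4, $T$ has index $\g$ and $m(\Om)=1$. We take
$a$ continuous and strictly increasing, and put $b:=a^{-1}$. These
normalizations do not affect (R). Measures on $\mathbb Z$ are identified with
sequences, $\|\cdot\|$ is the $\ell^1$ norm, $\d_d$ is the unit mass at $d$,
and $\lambda_L$ is the uniform law on $\{0,\dots,L-1\}$. A bar denotes the
integral over $x\in\Om$.

For $x\in\Om$ put
$$U_x(k):=\T^k1_\Om(x)=\sum_{j\ge0}\PP_x(\s_j=k),\qquad
\nu_{x,N}(k):=\PP_x(\s_{G_N}=k).$$
Here $N>0$ is real, and $G_N$ is independent of the chain with
$\PP(G_N=j)=(1-\rho)\rho^j$ for $j\ge0$, where $\rho=N/(N+1)$. Since
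$\E z^{G_N}=(1+N(1-z))^{-1}$, we have:
\begin{itemize}
\item[(G1)] if $N'\le N$, then $G_N\overset d=G'+G_{N'}$ with independent
summands, where $G'$ is $0$ with probability $N'/N$ and otherwise a copy of $G_N$;
\item[(G2)] for $K>1$, $G_{KN}$ is distributed as a sum of $r$ independent
copies of $G_N$, where $r\ge1$ is chosen with probability
$p_r:=K^{-1}(1-K^{-1})^{r-1}$.
\end{itemize}
The ergodic theorem for $\widehat\tau$ and Abel summation give
\begin{equation}\label{abel}
\E_xF(x_{G_N})\longrightarrow\int_\Om F\,dm\quad\text{a.e. for }F\in L^1(\Om).
\end{equation}
By the Darling--Kac theorem and inversion (\cite[\S3.7]{A1}, \cite[\S0]{AS1}),
$\s_j/b(j)\to\eta_\g(1)$ in law under $\PP$. Thus
\begin{equation}\label{weak}
\s_{G_N}/b(N)\longrightarrow\zeta:=\mathbf e^{1/\g}\eta_\g(1)\quad\text{in law under }\PP,
\end{equation}
with $\mathbf e$ an independent standard exponential variable. Note that
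$\zeta$ has a density, also when $\g=1$.

\proclaim{Lemma 2}
If $T$ is exact, then $\|\nu_{x,N}-\d_1*\nu_{x,N}\|\to0$ for a.e. $x\in\Om$.
Hence also $\|\bn_N-\d_1*\bn_N\|\to0$.
\endproclaim

\demo{Proof}
For $h\in L^1$ and $k\ge0$ put $\nu^h(k):=(1-\rho)\T^k(h\rho^{S_k1_\Om})(x)$,
so that $\nu^{1_\Om}=\nu_{x,N}$. Let $h^*$ be the density of the image of
$|h|\,dm$ under first entrance to $\Om$ at a time $\ge0$. By \eqref{abel},
$$\|\nu^h\|\le\|\nu^{|h|}\|=\E_xh^*(x_{G_N})\to\|h\|_1.$$
Since $(S_{k-1}1_\Om)\circ T=S_k1_\Om-1_\Om$,
$$\|\nu^h-\d_1*\nu^{\T h}\|\le N^{-1}\big(|h(x)|+\|\nu^{|h|}\|\big)\to0.$$
Taking $h=\T1_\Om-1_\Om$, we get for every $r$
$$\varlimsup\|\nu_{x,N}-\d_1*\nu_{x,N}\|=\varlimsup\|\nu^h\|
=\varlimsup\|\nu^{\T^rh}\|\le\|\T^rh\|_1.$$
Now apply Lin's theorem. \qed

\proclaim{Lemma 3}
Let $T$ be exact and suppose that, for a.e. $x\in\Om$,
\begin{equation}\tag{S}
\|\nu_{x,N}-\d_{d_N}*\nu_{x,N}\|\to0\quad\text{whenever }0\le d_N=o(b(N)).
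\end{equation}
Then {\rm(R)}, and hence {\rm(TD)}, holds.
\endproclaim

\demo{Proof}
Let $B:=\{y\in\Om:U_y[0,n]\le Ca(n)\ \forall n\ge1\}$. Then
$m(\Om\setminus B)\to0$ as $C\to\infty$. Let $Y$ count the $j\ge0$ with
$\s_j\le n$, and let $Y_B$ count those with, in addition, $x_j\in B$. By the
Markov property $\E_xY_B^2\le2Ca(n)\E_xY_B$. Also
$$\sum_{k\le n}|U_x(k)-(N+1)\nu_{x,N}(k)|=\E_x\sum_{j<Y}(1-\rho^j)
\le\E_x(Y-Y_B)+\frac{\E_xY_B^2}N.$$
For $N=Ma(n)$, the right side is at most $(m(\Om\setminus B)+2C/M+o(1))a(n)$
by (PDE). Use (S), then let $M\to\infty$ and $C\to\infty$. We get, for a.e. $x$,
$$\sum_{k\le n}|U_x(k)-(\lambda_{L_n}*U_x)(k)|=o(a(n))\quad\text{whenever }L_n=o(n).$$
If $L_n/n\to0$ slowly enough, then (PDE) gives
$(\lambda_{L_n}*U_x)(k)\sim u(k)$ uniformly in $\d n\le k\le n$, for each
$\d>0$. Hence $\T^k1_\Om\approx u(k)$ a.e. on $\Om$.

The bounded function
$H:=\varlimsup_na(n)^{-1}\sum_{k=1}^n(u(k)-\T^k1_\Om)_+$ vanishes on $\Om$. By
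Jensen's inequality and Fatou's lemma, $H\le\T H$. As $T$ is conservative and
ergodic, $H$ is constant, so $H=0$. With (PDE) this gives
$\T^k1_\Om\approx u(k)$ a.e. on $X$.

Finally, if $m(h)=0$, then $|\T^kh|\le\T^{k-r}|\T^rh|$ for $k\ge r$. So
$\T^kh\approx0$ by (PDE) and Lin's theorem. \qed

\section*{\S3 Logarithmic rates}

In this section we prove Theorem A by verifying (S).

\subsection*{Frequency bands}
Fix a Schwartz function $\phi$ whose Fourier transform is $1$ on $[-1,1]$ and
$0$ outside $(-2,2)$. For $\ell\ge1$ put $\phi_\ell(k):=\ell^{-1}\phi(k/\ell)$.
By Poisson summation its Fourier series on $[-\pi,\pi]$ is
$\widehat\phi(\ell t)$. So $\sum_k\phi_\ell(k)=1$, and for $\ell\ge2$ the sequences
$$\om_\ell:=\phi_\ell-\phi_{2\ell},\qquad\om'_\ell:=\phi_{\ell/2}-\phi_{4\ell}$$
satisfy $\om_\ell=\om_\ell*\om'_\ell$. Moreover $\|\phi_\ell\|\le C$ and
$\|\phi_\ell-\d_d*\phi_\ell\|\le Cd/\ell$.

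\demo{Proof of Theorem A}
\Par1 {\it An approximate renewal equation.}
Let $L\ge\ell\ge2$. For $k\ge0$ put
$$V_x(k):=e^{-k/L}U_x(k),\qquad
D_x(k):=e^{-k/L}\big(U_x[0,k]-\overline U[0,k]\big),$$
and let $\varrho(x):=\|D_x\|/L$. The hypothesis gives
\begin{equation}\label{rho}
\overline\varrho\le Ca(L)(\log L)^{-\kappa},
\end{equation}
while $\|\bV\|\ge ca(L)$ by (PDE) and Fatou's lemma. Since
$V_x-\bV=D_x*(\d_0-e^{-1/L}\d_1)$,
$$\Big|\sum_k(V_x-\bV)(k)\Big|\le\varrho(x),\qquad
\|(V_x-\bV)*\om_\ell\|\le C\tfrac L\ell\varrho(x).$$
Let $N\ge1$, $H:=G_N+1$ and $\nu'_x(k):=e^{-k/L}\nu_{x,N}(k)$. Removing the
visits of index $\ge H$ from $V_x$ and using the Markov property, we have
$$(N+1)\nu'_x=V_x-\E_x\big(e^{-\s_H/L}\,\d_{\s_H}*V_{x_H}\big).$$
With $\alpha_x(k):=e^{-k/L}\PP_x(\s_H=k)$ this reads
\begin{equation}\label{ren}
(N+1)\nu'_x=\bV-\alpha_x*\bV+W_x,
\end{equation}
where
$$\Big|\sum_kW_x(k)\Big|\le\varrho^*(x),\qquad
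\|W_x*\om_\ell\|\le C\tfrac L\ell\varrho^*(x),\qquad
\varrho^*(x):=\varrho(x)+\E_x\varrho(x_H).$$
By stationarity $\int_\Om\varrho^*dm=2\overline\varrho$.

\Par2 {\it If $\ell$ and $L/\ell$ are large, then}
\begin{equation}\label{band}
\|\bV*\om_\ell\|\le Ca(\ell)+C\tfrac L\ell\overline\varrho.
\end{equation}
Take $N=a(M\ell)$. We have $\om'_\ell(k)=\ell^{-1}\om'(k/\ell)$ for a Schwartz
function $\om'$ of integral $0$. By \eqref{weak}, as $\ell\to\infty$ and
$L/\ell\to\infty$,
$$\|\overline\alpha*\om'_\ell\|\longrightarrow\|f_{M\zeta}*\om'\|_{L^1(\mathbb R)},$$
where $f_{M\zeta}$ is the density of $M\zeta$. The limit tends to $0$ as
$M\to\infty$. Fix $M$ so that it is less than $\frac12$. Integrate \eqref{ren}
over $x$ and convolve with $\om_\ell=\om_\ell*\om'_\ell$. This gives
$$\|\bV*\om_\ell\|\le C(N+1)+\tfrac12\|\bV*\om_\ell\|+C\tfrac L\ell\overline\varrho,$$
and \eqref{band} follows.

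\Par3 {\it One band of $\nu_{x,N}$.}
Now let $N\ge1$ be arbitrary. Summing \eqref{ren} over $k$, we get
$$\|\nu_{x,N}-\nu'_x\|\le1-\|\alpha_x\|\le\frac{N+1+\varrho^*(x)}{\|\bV\|}.$$
Convolving \eqref{ren} with $\om_\ell$ and using \eqref{band} then gives
\begin{equation}\label{one}
\|\nu_{x,N}*\om_\ell\|\le C\,\frac{N+\varrho^*(x)}{a(L)}
+C\,\frac{a(\ell)+\frac L\ell(\overline\varrho+\varrho^*(x))}N.
\end{equation}
Choose $\g'\in(0,\g)$ with $p:=\kappa/(2+2/\g')>1$. For $j\ge j_0$ and
$t\ge t_0$, with $j_0,t_0$ large, apply \eqref{one} with
$$\ell=2^j,\qquad N=ta(\ell),\qquad a(L)=t^2a(\ell).$$
By Potter's bounds $L/\ell\le Ct^{2/\g'}$. So, by \eqref{rho},
\begin{equation}\label{Fjt}
\|\nu_{x,ta(2^j)}*\om_{2^j}\|\le\frac Ct+F_{j,t}(x),\qquad
\int_\Om F_{j,t}\,dm\le Cj^{-\kappa}t^{1+2/\g'},
\end{equation}
with $F_{j,t}\ge0$. Let $F_j$ be the sum of the $F_{j,t}$ over those
$t\in[t_0,j^p]$ which are powers of $2$. Then $\int_\Om F_j\,dm\le Cj^{-p}$.

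Suppose that $j$ and $N/a(2^j)$ are large. Let $t$ be the largest power of $2$
not exceeding $\min\{j^p,\sqrt{N/a(2^j)}\}$, and let $N':=ta(2^j)$. By (G1),
$$\nu_{x,N}=\tfrac{N'}N\nu_{x,N'}+\big(1-\tfrac{N'}N\big)
\E_x\big(\d_{\s_{G_N}}*\nu_{x_{G_N},N'}\big).$$
Together with \eqref{Fjt} this gives
\begin{equation}\label{all}
\|\nu_{x,N}*\om_{2^j}\|\le Cj^{-p}+C\sqrt{a(2^j)/N}+\E_xF_j(x_{G_N}).
\end{equation}

\Par4 {\it Summing the bands.}
Fix $x$ for which Lemma 2 holds and \eqref{abel} holds for all the functions
$\sum_{j\ge l}F_j$. Given $d_N=o(b(N))$, choose $J=J_N\to\infty$ with
$d_N=o(2^J)$ and $2^J=o(b(N))$. Then
$$\sum_{j<J}\sqrt{a(2^j)/N}\le C\sqrt{a(2^J)/N}\to0.$$
Summing \eqref{all} over $l\le j<J$ yields, for large $l$,
$$\varlimsup_N\|\nu_{x,N}*(\phi_{2^l}-\phi_{2^J})\|\le C\sum_{j\ge l}j^{-p}.$$
For fixed $l$, Lemma 2 gives $\|\nu_{x,N}-\nu_{x,N}*\phi_{2^l}\|\to0$. As
$p>1$, we conclude that $\|\nu_{x,N}-\nu_{x,N}*\phi_{2^J}\|\to0$. Since
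$\|\phi_{2^J}-\d_{d_N}*\phi_{2^J}\|\to0$, (S) follows. Lemma 3 completes the
proof. \qed

\subsection*{Remark: Gibbs-Markov sets}
Let $\Om$ be a Gibbs-Markov set and $\g<1$. By \cite{AD} there are $C$ and
$\theta<1$ such that
$$|\PP_x(E)-\PP(E)|\le C\theta^i\PP(E),\qquad\PP_x(E'\cap E)\le C\PP(E')\PP(E)$$
for $E'\in\s(\xi_1,\dots,\xi_i)$ and $E\in\s(\xi_j:j>i)$. The event
$[\s_{i+j}\le n]$ lies between $[\s_{i+j}-\s_i\le n-q]\setminus[\s_i>q]$ and
$[\s_{i+j}-\s_i\le n]$. Therefore
$$|U_x[0,n]-\overline U[0,n]|\le i+q+C\big(\theta^i+\PP(\s_i>q)\big)\overline U[0,n].$$
Here $\PP(\xi_1>t)=O(1/a(t))$ by \cite[\S3.8]{A1}. Taking $i\sim(\log n)^2$ and
$q\sim n^{\g/2}$ shows that $\operatorname{err}_\Om(n)$ decays like a power of $n$.

\section*{\S4 Absolutely regular and weak Bernoulli sets}

\demo{Proof of Theorem B(i)}
Let $T$ be exact and $\Om$ absolutely regular. We again verify (S). For
integer valued random variables on a common space,
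\begin{equation}\label{blur}
\|\lambda_L*(\operatorname{dist}Y-\operatorname{dist}Y')\|\le2\E(1\wedge|Y-Y'|/L).
\end{equation}

\Par1 {\it It suffices to prove {\rm(S)} for $\bn_N$.}
Given $G_N\ge i$, the variable $G_N-i$ is a copy of $G_N$. Dropping the first
$i$ summands and using \eqref{blur}, we get
$$\varlimsup_N\|\lambda_L*(\nu_{x,N}-\bn_N)\|\le2\E_x(1\wedge\s_i/L)+2\beta_i(x).$$
By Lemma 2 the factor $\lambda_L$ may be omitted. Letting $L\to\infty$ and
then $i\to\infty$ gives $\|\nu_{x,N}-\bn_N\|\to0$ a.e.

\Par2 {\it Approximate convolution.}
Let $\mu_p$ be the law of $\s_p$ under $\PP$. In $\s_{p+q}$, delete the
$i\wedge q$ summands following the first $p$, make the two remaining sums
independent, and restore the deleted summands to the second sum. By \eqref{blur},
$$\|\lambda_L*(\mu_{p+q}-\mu_p*\mu_q)\|\le
\e(L):=\inf_i\big(2\overline\beta_i+4\E(1\wedge\s_i/L)\big)$$
for all $p,q$, and $\e(L)\to0$. For $r$ factors the error is at most
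$(r-1)\e(L)$. Apply this to (G2) and (G1), remove $\lambda_L$ by Lemma 2, and
let $L\to\infty$. Writing $\chi_N$ for the characteristic function of $\bn_N$,
we obtain
\begin{gather}
\Big\|\bn_{KN}-\sum_{r\ge1}p_r\bn_N^{*r}\Big\|\xrightarrow[N\to\infty]{}0
\quad\text{for each }K>1,\label{conv}\\
\sup_{N\ge N'}\sup_t\big(|\chi_N(t)|-|\chi_{N'}(t)|\big)\xrightarrow[N'\to\infty]{}0.\label{mono}
\end{gather}

\Par3 {\it There is $M$ such that, for large $N$,}
\begin{equation}\label{half}
|\chi_N(t)|\le\tfrac12\quad\text{when }M/b(N)\le|t|\le\pi.
\end{equation}
Choose $M$ with $|\E e^{iM\zeta}|<\frac14$. If $M/b(N)\le|t|\le t_0$, define
$N'\le N$ by $b(N')=M/|t|$. For $t_0$ small enough, \eqref{weak} and
\eqref{mono} give \eqref{half}. For $|t|\ge t_0$ use Lemma 2 and
$|1-e^{it}|\,|\chi_N(t)|\le\|\bn_N-\d_1*\bn_N\|$.

\Par4 {\it An $\ell^2$ bound.}
Put
$$D(N):=\inf\big\{\sqrt{b(N)}\,\|v\|_2:\ \|\bn_N-v\|\le\tfrac12\big\}\le\sqrt{b(N)}.$$
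Given such a $v$, let $h:=\bn_N-v$ and
$$v':=\sum_{r>\sqrt K}p_r\,(\bn_N^{*r}-h^{*r}).$$
By \eqref{conv},
\begin{equation}\label{near}
\|\bn_{KN}-v'\|\le K^{-1/2}+2^{-\sqrt K}+o(1).
\end{equation}
We have $|\widehat{v'}|\le2$ everywhere. If $|t|\ge M/b(N)$, then $|\chi_N(t)|$
and $|\widehat h(t)|$ are both at most $\frac12$, so
\begin{equation}\label{high}
|\widehat{v'}(t)|\le\theta_K|\widehat v(t)|,\qquad\theta_K:=\sup_{r>\sqrt K}r2^{1-r}.
\end{equation}
For large $N$ we have $b(KN)\le2K^{1/\g}b(N)$, and
$\theta'_K:=\theta_K\sqrt{2K^{1/\g}}\to0$ as $K\to\infty$. Fix $K$ large.
Parseval's identity gives
$$D(KN)\le C_K+\theta'_KD(N)\le C_K+\tfrac12D(N)$$
for all large $N$. As $D$ is locally bounded, it is bounded.

\Par5 {\it Conclusion.}
Choose $v$ for each $N$ with $\sqrt{b(N)}\|v\|_2\le C$. Let $K$ be arbitrary
and $d=d_N=o(b(N))$. The factor $1-e^{itd}$ tends to $0$ uniformly on
$|t|\le M/b(N)$. With \eqref{high}, this gives
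$$\varlimsup_N\sqrt{b(KN)}\,\|v'-\d_d*v'\|_2\le2C\theta'_K.$$
Use \eqref{near} and the Cauchy--Schwarz inequality on $[0,Ab(KN)]$, and
\eqref{weak} outside this interval:
$$\varlimsup_N\|\bn_{KN}-\d_d*\bn_{KN}\|
\le2\big(K^{-1/2}+2^{-\sqrt K}\big)+2C\sqrt A\,\theta'_K+2\PP(\zeta>A).$$
This bound holds for all sequences $d=o(b(N))$, and $KN$ runs through all
large reals. Letting $K\to\infty$ and then $A\to\infty$ proves (S). \qed

\demo{Proof of Theorem B(ii)}
By (i), we need only show that total ergodicity implies exactness. Let
$(\alpha_j)_{j\in\mathbb Z}$ be the stationary process of $\alpha$-names, and
identify $x\in\Om$ with $(\alpha_j)_{j\ge0}$. Put
$\vp_p:=\sum_{j<p}\vp\circ\tau^j$.

\Par1 {\it For some $p$, $\vp_p$ is not a function of
$(\alpha_j)_{j\notin[0,p)}$.}
Suppose otherwise. By the weak Bernoulli property there is $i$ such that, for
every $p$, the joint law of $(\alpha_j)_{j\in[0,p)}$ and
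$(\alpha_j)_{j\notin[-i,p+i)}$ is within $\frac1{10}$ in total variation of
the product of its marginals. Choose $C$ with $\PP(\vp_i>C)<\frac1{20}$.

The sum of the return times over $[-i,p+i)$ is a function of the outer
coordinates, and with probability above $\frac9{10}$ it is within $2C$ of
$\vp_p$. Hence there are constants $c_p$ with
$\PP(|\vp_p-c_p|>2C)<\frac15$. It follows that $|c_{2p}-2c_p|\le6C$, so
$c_{2^n}=O(2^n)$. But $\vp_p/p\to\infty$ a.s., because $m(X)=\infty$. This is a
contradiction.

\Par2 Let $B_0$ be a tail set, and choose $B_n$, $n\in\mathbb Z$, with
$B_n=T^{-1}B_{n+1}$ mod $m$. For $x\in\Om$ put $F(x):=\{n:x\in B_n\}$. Then
$F(\tau x)=F(x)+\vp(x)$.

With $p$ as in \P1, obtain $x'$ from $x$ by resampling
$(\alpha_j)_{j\in[k,k+p)}$ from its conditional law given all other
coordinates. Then $x'$ has the law of $x$, and $F(x')=F(x)+D$ with
$D:=\vp_{k+p}(x)-\vp_{k+p}(x')$. The law of $D$ does not depend on $k$, and
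$\PP(D=d)>0$ for some $d\ne0$.

Since $\alpha$ generates, $F(x)$ and $F(x')$ agree on any given finite set
with probability tending to $1$ as $k\to\infty$. So $F=F+d$ with probability
at least $\PP(D=d)$. This event is $\tau$-invariant, so it has probability
$1$. As a.e. orbit enters $\Om$, we get $B_n=B_{n+d}$ for all $n$. Thus $B_0$
is $T^{|d|}$-invariant, hence trivial. \qed

\section*{\S5 An exact transformation without the tied-down property}

We now prove Theorem C. Put $\e_i:=i^{-\kappa}$, and write $d_i(\theta)$ for
the coefficient of $2^i$ in the binary expansion of $\theta$. The construction
uses integers $l_1<h_1<l_2<h_2<\cdots$ and $R_1<R_2<\cdots$, chosen below.
Let $I_j:=[l_j,h_j)\cap\mathbb N$ and $L_j:=2^{h_j}$.

\subsection*{The base}
Take the renewal process whose lifetime $\Phi$ has generating function
$1-(1-z)^\g$. It is aperiodic, and $\PP(\Phi>n)\sim n^{-\g}/\Gamma(1-\g)$. Its
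renewal sequence $r(k)=\binom{k+\g-1}k\sim k^{\g-1}/\Gamma(\g)$ is decreasing.
The {\it base} is its age chain on $\{0,1,\dots\}$, which moves from $y$ to
$y+1$ or $0$ and has invariant measure $\pi_0(y):=\PP(\Phi>y)$.

Let $r_j(k)$ be the probability that $k$ is a renewal time and that no
lifetime up to then exceeds $R_j$; put $r_0:=0$. Then
$C_j:=\sum_kr_j(k)=1/\PP(\Phi>R_j)$ is finite. The sequence $r-r_j$ is the
convolution of $r$ with the law of the time at which the first lifetime
exceeding $R_j$ ends. So it vanishes for $k\le R_j$ and has total variation at
most $2$. That time is at most $2R_j$ with probability at least
$$\sum_{k\le R_j/2}r(k)\,\PP(R_j<\Phi\le\tfrac32R_j),$$
which is bounded away from $0$. Hence, for some $c>0$,
\begin{equation}\label{long}
\sum_{k\le3R_j}(r(k)-r_j(k))\ge cR_j^\g.
\end{equation}

\subsection*{The switches}
{\it Switch $j$} is the following Markov chain on
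$E_j:=\mathbb Z/L_j\times\{0,1\}^{I_j}$. The {\it phase} $\theta$ moves to
$\theta+1$. For each $i\in I_j$ with $2^i\mid\theta+1$, the $i$th {\it mark}
is redrawn independently and becomes $1$ with probability
$\e_id_i(\theta+1)$. The other marks are unchanged.

A stationary law $\pi_j$ is obtained by taking $\theta$ uniform and the marks
conditionally independent with means $\e_id_i(\theta)$. The switch is
{\it on} in the set $O_j$ where all marks are $0$. Put
$$q_j:=\pi_j(O_j)=\prod_{i\in I_j}(1-\tfrac{\e_i}2),\quad Q_j:=q_1\cdots q_j,\quad
W_j(\theta):=\frac1{q_j}\prod_{i\in I_j}(1-\e_id_i(\theta)).$$
A switch which is on with phase $\theta$ is on $k$ steps later with probability
$$p_j(\theta,k)=\prod(1-\e_id_i(\theta+k)),$$
the product being over those $i\in I_j$ for which $(\theta,\theta+k]$ contains
a multiple of $2^i$. In particular $p_j(\theta,k)=q_jW_j(\theta+k)$ for
$k\ge L_j$. We shall also use:
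\begin{itemize}
\item[($*$)] In $k\le2^s$ steps, at most one of the marks $i\ge s$ of a switch
is redrawn with a positive chance of becoming $1$, and this happens at most once.
\end{itemize}
Indeed, $(\theta,\theta+k]$ contains at most one multiple of $2^s$, and $i$
must be the position of its lowest non-zero digit.

\proclaim{Lemma 4}
Fix $l_j$ and let $h_j\to\infty$. Then the mean of $1\wedge W_j$ over
$\mathbb Z/L_j$ tends to $0$. If $\kappa\le\frac14$, the same holds for
$W'_j(k):=L_j^{-1}\sum_\theta W_j(\theta)W_j(\theta+k)$.
\endproclaim

\demo{Proof}
The mean of $\sqrt{W_j}$ is
$$\prod_{i\in I_j}\frac{1+\sqrt{1-\e_i}}{2\sqrt{1-\e_i/2}}
\le\exp\Big(-c\sum_{i\in I_j}\e_i^2\Big)\to0.$$
Next, $W'_j$ is the density of $\Theta'-\Theta$, where $\Theta,\Theta'$ are
independent with density $W_j$. Their digits are independent. Put
$e_i(k):=\exp(\pi\sqrt{-1}\,k/2^i)$. For $i\in I_j$,
$$c_i:=\E e_i(\Theta'-\Theta)=|\E e_i(\Theta)|^2
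\ge\Big(\frac{\e_i}2\prod_{s\ge2}\cos\frac\pi{2^s}\Big)^2=\frac{\e_i^2}{\pi^2}.$$
So $S:=\sum_{i\in I_j}c_i^2\to\infty$ if $\kappa\le\frac14$.

Under the uniform law, $Y:=\sum_{i\in I_j}c_ie_i$ has mean $0$ and variance
$S$. Under the law of $\Theta'-\Theta$ it has mean $S$. Changing digit $s$ of
$\Theta$ or $\Theta'$ changes $Y$ by at most $\pi\sum_{i\ge s}2^{s-i}c_i$, so
its variance is $O(S)$ by the Efron--Stein inequality. Splitting according to
whether $|Y|\ge S/2$ shows that $1\wedge W'_j$ has mean $O(1/S)$. \qed

\subsection*{The transformation}
Let $Z$ be the following chain on $E:=\{0,1,\dots\}\times\prod_jE_j$. The base
moves first. Given its move, the switches move independently by their own
rules, with one exception. When the base moves from $R_j-1$ to $R_j$, switch
$j$ is {\it reset}: its new state is drawn from $\pi_j$. Let $P$ be the kernel
of $Z$. Define $P^*$ likewise from the time reversals of the base and the
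switches, with resets at the moves from $R_j$ to $R_j-1$.

Let $\Pi$ be the increasing limit as $J\to\infty$ of the measures
$$\pi_0\otimes\bigotimes_{j\le J}\frac{\pi_j}{q_j}\otimes\bigotimes_{j>J}\pi_j(\cdot\,|\,O_j).$$
We refer to this as a restricted product relative to the sets $O_j$. Provided
that $\sum_j\e_{l_j}<\infty$,
\begin{equation}\label{dual}
\Pi(dz)P(z,dz')=\Pi(dz')P^*(z',dz).
\end{equation}
To see this, fix the move of the base. Both sides are restricted products of
the same measures on $E_j\times E_j$, one relative to $O_j\times E_j$ and the
other relative to $E_j\times O_j$. These sets have measure $1$. By ($*$) their
intersection has measure at least $1-\e_{l_j}$, for all but at most one $j$.
So the two products agree by the Borel--Cantelli lemma.

Let $T$ be the shift on $X:=E^{\{0,1,\dots\}}$, and let $m$ be the Markov
measure with initial measure $\Pi$ and kernel $P^*$. By \eqref{dual}, $T$
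preserves $m$, and for $x=(z,\dots)$,
$$\T^kF(x)=\E_zF(Z_k,\dots,Z_1,x).$$
Put $O:=\{0\}\times\prod_jO_j$, and let $\Om$ be the set of sequences starting
in $O$. Then $m(\Om)=1$ and $m(X)=\infty$.

\subsection*{Choice of parameters}
Choose $l_1$ with $\e_{l_1}\le\frac14$. Given $l_j$, choose $h_j$ so that the
means in Lemma 4 are at most $1/j$ (the second only if $\kappa\le\frac14$).
Then choose $R_j\ge L_j^{2/\g}$.

The base and the first $j$ switches form a Markov chain $Z^{(j)}$. Induce it
on the finite set $\{0\}\times O_1\times\dots\times O_j$. All induced
transition probabilities are positive, since one long lifetime resets all $j$
switches. So there is $n_j$ such that any two copies of the induced chain can
be coupled to meet within $n_j$ steps with probability at least $1-1/j$.
Choose $t_j$ such that, from every state of this set, $Z^{(j)}$ makes $jn_j$
returns by time $t_j$ with probability at least $1-1/j$. Finally choose
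$l_{j+1}$ with
\begin{equation}\label{par}
\e_{l_{j+1}}\le\tfrac12\e_{l_j},\qquad 2^{\g l_{j+1}/2}\ge3R_j+C_j+t_j.
\end{equation}

\demo{Proof of Theorem C}
\Par1 {\it $T$ is exact.}
Let $z,z'\in E$ differ in finitely many coordinates, and run the $P^*$-chain
from each. By Orey's theorem \cite{O}, the $n$-step laws of an irreducible,
aperiodic, recurrent chain from any two states merge in total variation. So
the two bases can be coupled to agree eventually, with probability as close
to $1$ as we please.

On this event, all but finitely many switches have the same initial state and
the same reset times in both copies. Couple these identically. Couple each of
the others from a reset occurring after the bases have merged. The two paths
then agree eventually.

Let $B=T^{-n}B_n$ be a tail set. Each $B_n$ is a tail set, so its probability
$f_n(z)$ for the $P^*$-chain started at $z$ is unaffected by changing finitely
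many coordinates of $z$. By Kolmogorov's zero-one law $f_n$ is $\Pi$-a.e.
constant. By martingale convergence $1_B(z_0,z_1,\dots)=\lim_nf_n(z_n)$ a.e.,
so $B$ is trivial.

\Par2 {\it Proof of \eqref{rate}.}
Put
$$\ell_j(k):=\prod_{i\in I_j,\ 2^i\le k}(1-\tfrac{\e_i}2),\qquad
\ell:=\prod_j\ell_j,\qquad a(n):=\sum_{k<n}r(k)\ell(k).$$
Since $\e_i\to0$, $\ell$ is slowly varying and
$a(n)\sim n^\g\ell(n)/\Gamma(1+\g)$. Fix $z\in O$, with phases $\theta_j$, and
put $H(k):=\PP_z(Z_k\in O)$. This is the value of $\T^k1_\Om$. All estimates
below are uniform in $z$ and $j$.

Given the path of the base, the switches are independent. Switch $j$ is on at
time $k$ with probability $q_j$ if it has been reset, and $p_j(\theta_j,k)$
otherwise. Let $2^{l_j}<n\le2^{l_{j+1}}$ and $k<n$. The switches above $j$
have not been reset. By ($*$) and \eqref{par} they contribute a factor
$\vartheta_k\in[1-2\e_{l_{j+1}},1]$. At a renewal time $k$ the switches below
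$j$ have all been reset, except on an event of probability $r_{j-1}(k)$. Thus
\begin{equation}\label{H}
\frac{H(k)}{\vartheta_k}=Q_{j-1}\Big[r(k)p_j(\theta_j,k)
-(r-r_j)(k)\big(p_j(\theta_j,k)-q_j\big)\Big]+O(r_{j-1}(k)).
\end{equation}
Here $\vartheta_k=1+O((\log n)^{-\kappa})$, and
$\sum_kr_{j-1}(k)=C_{j-1}\le n^{\g/2}$.

The term containing $r-r_j$ vanishes for $k\le R_j$. For larger $k$, the
factor $p_j(\theta_j,k)-q_j$ has period $L_j$ and mean $0$. By summation by
parts, the sum of this term over $k<n$ is $O(L_j1_{[n>R_j]})=O(n^{\g/2})$.

For the main term, put $w_s(t):=\prod_{i\in I_j,\,i\le s}(1-\e_id_i(t))$. It
has period $2^{s+1}$ and mean $\overline w_s=\ell_j(2^s)$. For
$2^s\le k<2^{s+1}$, ($*$) gives
$$p_j(\theta_j,k)=w_s(\theta_j+k)(1+O(\e_{s+1})).$$
Moreover
$$\frac{w_s}{\overline w_s}-1=\sum_{i\in I_j,\,i\le s}
\frac{w_{i-1}}{\overline w_{i-1}}\cdot\frac{\e_i(\frac12-d_i)}{1-\e_i/2}.$$
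The $i$th summand has period $2^{i+1}$ and mean $0$, and the sum of its
absolute values over a period is at most $2^{i+1}\e_i$. So the sum of
$p_j(\theta_j,k)-\ell_j(k)$ over any subinterval of $[2^s,2^{s+1})$ is
$O(\e_{s+1}2^s\ell_j(2^s))$. As $r$ decreases and $Q_{j-1}\ell_j\le\ell$ on
$[0,n)$, summation by parts gives
$$Q_{j-1}\Big|\sum_{k<n}r(k)\big(p_j(\theta_j,k)-\ell_j(k)\big)\Big|
\le C\sum_{2^s<n}\e_{s+1}a(2^s)=O\big(a(n)(\log n)^{-\kappa}\big).$$
Finally $Q_{j-1}\ell_j(k)=\ell(k)$ for $L_{j-1}\le k<n$, and
$L_{j-1}\le n^{\g/2}$. This proves \eqref{rate}.

In particular $\sum_k\T^k1_\Om=\infty$ on $\Om$, so the ergodic transformation
$T$ is conservative. Convergence of the dual averages on one set of positive
measure implies (PDE) \cite[Proposition 3.7.5]{A1}. So $T$ has index $\g$.

\Par3 {\it Proof of \eqref{fail}.}
For $1\le i\le6$ let $f_i\ge0$ be continuous, non-zero and supported in
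$(\frac{i-1}6,\frac i6)$. Put
$$g(\xi):=1\wedge\prod_{i=1}^6\int f_i\,d\xi.$$
Then $g\in C_B(D_{\uparrow,1})$, and $\overline g:=\E g(\w)>0$ by \eqref{mom}.
Also $g(\xi)=0$ if $\xi$ is constant on an open interval of length $\frac13$.

Let $R_j<k\le3R_j$. A lifetime exceeding $R_j$, completed by time $k$,
produces such an interval for $\Psi_{k,1_\Om}$. So only paths on which switch
$j$ has not been reset contribute to $\T^k(1_\Om g(\Psi_{k,1_\Om}))$, and
$$\T^k(1_\Om g(\Psi_{k,1_\Om}))\le Q_jr(k)W_j(\theta_j+k)+r_{j-1}(k).$$
Counting only the paths on which it has been reset, we have
$$\T^k1_\Om\ge\tfrac12Q_j(r(k)-r_j(k)).$$
It follows that
\begin{equation}\label{low}
|\Delta_k|\ge\tfrac12\overline g\,Q_j(r(k)-r_j(k))
-Q_jr(k)\big(1\wedge W_j(\theta_j+k)\big)-r_{j-1}(k).
\end{equation}
The truncation at $1$ is allowed because the right side is non-positive when
$W_j(\theta_j+k)\ge1$. Sum over $k$, using \eqref{long}, the choice of $h_j$
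and summation by parts:
$$\sum_{k\le3R_j}|\Delta_k|\ge\big(\tfrac12c\,\overline g-O(1/j)\big)Q_jR_j^\g-O(L_j+C_{j-1}).$$
Since $a(3R_j)\asymp Q_jR_j^\g$ and $L_j+C_{j-1}=O(R_j^{\g/2})$, we obtain
\eqref{fail}.

On $\Om$ the phase $\theta_j$ has density $W_j$. Integrating the two bounds
preceding \eqref{low} over $\Om$ therefore gives \eqref{low} for
$\int_\Om\Delta_k\,dm$, with $W'_j(k)$ in place of $W_j(\theta_j+k)$. This
proves the assertion for $\kappa\le\frac14$.

\Par4 {\it $\Om$ is a very weak Bernoulli set.}
The {\it record} of a step of $Z$ consists of the new state of the base, the
new state of the switch which is reset (if any), and the set of marks of the
other switches which are redrawn as $1$. This last set is a.e. finite.

Partition $\Om$ according to the records of the steps
$z_\vp\to\dots\to z_1\to z_0$ of $x=(z_0,z_1,\dots)$. This partition $\alpha$
is countable and determines $\vp$. It generates, since each switch is reset
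infinitely often along a.e. $x$, and its states are determined by the records
from any reset on. The names $\alpha(x_1),\alpha(x_2),\dots$ along the
backward chain are the records of the successive excursions of $Z$ from $O$.

Start $Z$ anywhere in $O$. By ($*$) and \eqref{par}, with probability at least
$1-2\e_{l_{j+1}}$ no switch above $j$ is reset or acquires a mark by time
$t_j$. So the first $jn_j$ names agree with those of $Z^{(j)}$ with
probability at least $1-1/j-2\e_{l_{j+1}}$. By the choice of $n_j$, the laws of
these names from any two starting states are within $4/j+4\e_{l_{j+1}}$ in
$\bar d$. This tends to $0$, and averaging over one of the two starting states
completes the proof. \qed

\end{document}
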